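\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\N{\mathbb{N}}
\def\P{\mathcal{P}}
\def\dd{\,{\rm d}}

\title{Schoenberg functions from Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Schoenberg (1942) expanded the isotropic positive definite functions on the
sphere $\S^d$ in ultraspherical polynomials. Berg and Porcu (2017) did the same
on $\S^d\times G$, where $G$ is a locally compact group, and found that the
coefficients are positive definite functions on $G$. We give a short
self-contained proof of their theorem. The kernel is written as a scalar product
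of vectors, and the vectors are split according to polynomial degree on the
sphere. The pieces are orthogonal at every point. This one fact gives the
positive definiteness of the coefficients, their summability and the converse
implication. Schoenberg's theorem is not assumed, and no addition formula or
summation method is used. We also treat the Hilbert sphere, and obtain its
coefficient functions as uniform limits on $G$ of the finite dimensional ones.
\end{abstract}

MSC: Primary 43A35, Secondary 33C55, 46E22

{\bf Keywords}: Positive definite kernels; Ultraspherical polynomials;
Orthogonal projections

\section{Introduction}

Positive definite kernels are the covariances of random fields, and on a space
with symmetries one expects the invariant kernels to be mixtures of elementary
ones. The theorems of Herglotz and Bochner are the prototypes of this principle.
For the unit sphere $\S^d$ of $\R^{d+1}$, $d\ge1$, it was established by
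Schoenberg \cite{S}. He considered the class $\P(\S^d)$ of continuous functions
$f$ on $[-1,1]$ for which $f(\xi\cdot\eta)$ is a positive definite kernel on
$\S^d$, and showed that it consists of the sums
$$
f(x)=\sum_{n=0}^\infty b_{n,d}\,c_n(d,x),\qquad b_{n,d}\ge0,\quad
\sum_{n=0}^\infty b_{n,d}<\infty .
$$
Here $c_n(d,\cdot)$ are the ultraspherical polynomials, normalized to be $1$ at
$x=1$.

Random fields on the globe that also vary in time led Berg and Porcu \cite{B:P}
to the class $\P(\S^d,G)$, in which the kernel has the form
$$
f(\xi\cdot\eta,u^{-1}v),\qquad (\xi,u),(\eta,v)\in\S^d\times G,
$$
for a locally compact group $G$. Their main theorem says that the expansion
persists, with continuous positive definite functions $\varphi_{n,d}$ on $G$ in
place of the numbers $b_{n,d}$. Their second theorem concerns the functions which
belong to $\P(\S^d,G)$ for every $d$, and there $x^n$ takes the place of
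$c_n(d,x)$. We prove both in full, as Theorems~\ref{thm:main}
and~\ref{thm:main2}.

Let us recall how the main theorem has been proved before. There are three things
to show: the polynomials $c_n(d,\cdot)$ are positive definite, the coefficients
are positive definite, and the series converges to $f$. In \cite{B:P} each has
its own argument. The first is quoted from Schoenberg, who derived it from an
addition formula. For the second, $f$ is multiplied by $c_n(d,\cdot)$ and
integrated, after positive definiteness has been extended to Radon measures on
$\S^d\times G$. The third rests on the Funk--Hecke formula and the Abel
summability of expansions in spherical harmonics. Berg, Peron and Porcu
\cite{B:P:P1} carried this scheme over to compact Gelfand pairs, with the
Bochner--Godement theorem replacing Abel summation.

The shortest route known to us is that of Guella and Menegatto \cite{G:M}, which
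is also followed in \cite[Section 3]{B:P:P2} and \cite{K:V}. One applies
Schoenberg's theorem to the functions
$\sum a_k\overline{a_l}f(\cdot,u_k^{-1}u_l)$ and recovers $f$ by polarization.
This disposes of the group, but the addition formula, the product argument and
the summability theorem are still needed to prove the quoted result.

The proof below replaces all three by one computation. Write the kernel as
$\langle\Phi(\xi,u),\Phi(\eta,v)\rangle$ with $\Phi$ taking values in a Hilbert
space, and let $\Phi_n$ be the part of $\Phi$ of degree $n$ in the spherical
variable. An integration of monomials shows that
\begin{equation}\label{eq:idea}
\langle\Phi_m(\xi,u),\Phi_n(\eta,v)\rangle
=\delta_{m,n}\,\varphi_{n,d}(u^{-1}v)\,c_n(d,\xi\cdot\eta).
\end{equation}
So every term of the series is positive definite, and the summability of the
coefficients is Bessel's inequality. The positive definiteness of
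$c_n(d,\cdot)$, from which the proofs above start, is here the special case
$f(x,u)=x^n$. Apart from the vector representation of a kernel, the tools are
polar coordinates and the Weierstrass approximation theorem. Nothing is used
about $c_n(d,\cdot)$ except its definition by orthogonality.

The ingredients have a history. Bounding the partial sums of a positive kernel on
the diagonal goes back to Mercer \cite{Me}, and expansions of invariant kernels
on compact homogeneous spaces to Bochner \cite{Bo}. In probabilistic terms,
$\Phi_n$ is the $n$th frequency component of an isotropic random field, see Jones
\cite{J} and Marinucci and Peccati \cite{M:P}. In that literature relations like
\eqref{eq:idea} are well known, and are derived from the theory of spherical
harmonics or from representation theory, most recently by Di Lillo \cite{DL}. Our
Lemma~\ref{thm:proj} is likewise a classical fact, usually read off from the
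Funk--Hecke formula \cite{M}. The contribution of this note is the observation
that \eqref{eq:idea} can be proved directly in a few lines, and that both
directions of the theorem then follow from it.

For the Hilbert sphere we keep Schoenberg's plan of comparing $c_n(d,x)$ with
$x^n$ uniformly in $n$, see \cite[Lemma 1]{S}, and we make the comparison by
Laplace's classical integral. The convergence of $\varphi_{n,d}$ as
$d\to\infty$ was proved pointwise in \cite{B:P}, using Tychonoff's theorem, and
locally uniformly in \cite{B:P:P2}, using Rodrigues' formula. Both proofs depend
on an extension of Ziegel's differentiability theorem \cite{Z}. Here an induction
on $n$ suffices, and it gives uniform convergence on all of $G$.

The note is arranged as follows. Section 2 fixes the notation and lists the
standard facts that we use. The theorems are stated in Section 3 and proved in
Section 4.

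\section{Background}

A kernel $K:X\times X\to\C$ on a set $X$ is positive definite if
$$
\sum_{k,l=1}^r K(p_k,p_l)\,a_k\overline{a_l}\ge0
$$
for all $r\in\N$, $p_1,\ldots,p_r\in X$ and $a_1,\ldots,a_r\in\C$. This holds if
and only if there are a Hilbert space $H$ and a map $\Phi:X\to H$ with
\begin{equation}\label{eq:gram}
K(p,q)=\langle\Phi(p),\Phi(q)\rangle,\qquad p,q\in X,
\end{equation}
see \cite{A}. (To construct $H$, give the finitely supported functions on $X$ the
form $\langle\delta_p,\delta_q\rangle=K(p,q)$, factor out the null vectors and
complete.)

Throughout, $G$ is a locally compact group with neutral element $e$. We write
$\P(G)$ for the set of continuous $\varphi:G\to\C$ such that $\varphi(u^{-1}v)$
is a positive definite kernel on $G$. By \eqref{eq:gram} and the Cauchy--Schwarz
inequality, such a function satisfies $|\varphi(u)|\le\varphi(e)$.

Let $\sigma_d=2\pi^{(d+1)/2}/\Gamma((d+1)/2)$ be the area of $\S^d$, and let
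$\mu_d$ be the surface measure divided by $\sigma_d$. On $\S^0=\{-1,1\}$ the
measure $\mu_0$ gives mass $1/2$ to each point. For $d\ge1$ and continuous $F$,
integration in polar coordinates reads
\begin{equation}\label{eq:polar}
\int_{\S^d}F\dd\mu_d=\int_{-1}^1\int_{\S^{d-1}}
F\bigl(x,\sqrt{1-x^2}\,\zeta\bigr)\dd\mu_{d-1}(\zeta)\dd\nu_d(x),
\end{equation}
where $\nu_d$ is the probability measure
$(\sigma_{d-1}/\sigma_d)(1-x^2)^{d/2-1}\dd x$ on $[-1,1]$.

The ultraspherical polynomial $c_n(d,\cdot)$ is the real polynomial of degree $n$
which is orthogonal in $L^2(\nu_d)$ to all polynomials of lower degree and has
$c_n(d,1)=1$. For a continuous $g:[-1,1]\to\C$, its coefficients in this
orthogonal system are
$$
b_n(g)=N_n(d)\int_{-1}^1 g(x)c_n(d,x)\dd\nu_d(x),\qquad
\frac1{N_n(d)}=\int_{-1}^1c_n(d,x)^2\dd\nu_d(x).
$$
The constants are the usual ones, $N_0(d)=1$ and
$N_n(d)=(2n+d-1)(d)_{n-1}/n!$ for $n\ge1$, cf. \cite{M}, but their values play no
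role below.

Finally, let $V_n$ be the space of restrictions to $\S^d$ of the complex
polynomials of degree at most $n$ on $\R^{d+1}$. Apply the Gram--Schmidt process
in $L^2(\mu_d)$ to the monomials in order of increasing degree, omitting those
that depend linearly on earlier ones. Let $Y_{n,j}$ be the finitely many real
functions produced in degree $n$, and put
$$
D_nF(\eta)=\sum_jY_{n,j}(\eta)\int_{\S^d}Y_{n,j}\,F\dd\mu_d .
$$
Then $D_0+\cdots+D_n$ is the orthogonal projection onto $V_n$. The same formula
defines $D_nF$ for a continuous $F$ with values in a Hilbert space $H$. Since the
$Y_{n,j}$ are real, $D_n$ passes through either side of the scalar product:
\begin{equation}\label{eq:pass}
\langle D_nF,h\rangle=D_n\langle F,h\rangle,\qquad
\langle h,D_nF\rangle=D_n\langle h,F\rangle,\qquad h\in H.
\end{equation}

\section{Main Results}

We begin with the classes introduced in \cite{B:P}.

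\begin{defn}
For $d\in\N$, a continuous function $f:[-1,1]\times G\to\C$ is in $\P(\S^d,G)$ if
$((\xi,u),(\eta,v))\mapsto f(\xi\cdot\eta,u^{-1}v)$ is a positive definite kernel
on $\S^d\times G$. We put $\P(\S^\infty,G)=\bigcap_{d\ge1}\P(\S^d,G)$.
\end{defn}

Finitely many vectors span a finite dimensional space, so $\P(\S^\infty,G)$ is
also the class obtained by letting $\xi,\eta$ range over the unit sphere of
$\ell_2$. All these classes, and $\P(G)$, are convex cones which are closed under
uniform limits. We need two more elementary properties.

\begin{prop}\label{thm:elem}
\begin{enumerate}
\item[{\rm(i)}] If $f\in\P(\S^d,G)$, then $f(1,\cdot)\in\P(G)$.
\item[{\rm(ii)}] If $\varphi\in\P(G)$ and $n\ge0$, then $\varphi(u)x^n$ is in
$\P(\S^\infty,G)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), take all the points of the sphere equal. For (ii), expand
$(\xi\cdot\eta)^n$ as a finite sum of products $q(\xi)q(\eta)$ with real
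monomials $q$. Each kernel $q(\xi)q(\eta)\varphi(u^{-1}v)$ is positive definite,
because the factors $q(\xi_k)$ can be absorbed in the scalars $a_k$.
\end{proof}

The main theorem is the following.

\begin{thm}[Theorem 3.3 of \cite{B:P}]\label{thm:main}
Let $d\in\N$. For a continuous function $f:[-1,1]\times G\to\C$ the following
conditions are equivalent.
\begin{enumerate}
\item[{\rm(a)}] $f\in\P(\S^d,G)$.
\item[{\rm(b)}] There are functions $\varphi_{n,d}\in\P(G)$, $n\ge0$, with
$\sum_n\varphi_{n,d}(e)<\infty$ and
\begin{equation}\label{eq:expand}
f(x,u)=\sum_{n=0}^\infty\varphi_{n,d}(u)\,c_n(d,x),\qquad
(x,u)\in[-1,1]\times G.
\end{equation}
\end{enumerate}
Any series as in {\rm(b)} converges uniformly on $[-1,1]\times G$, and its
coefficients are $\varphi_{n,d}(u)=b_n(f(\cdot,u))$, that is,
\begin{equation}\label{eq:coef}
\varphi_{n,d}(u)=\frac{N_n(d)\sigma_{d-1}}{\sigma_d}
\int_{-1}^1f(x,u)\,c_n(d,x)(1-x^2)^{d/2-1}\dd x .
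\end{equation}
\end{thm}

The $\varphi_{n,d}$ are known as the $d$-Schoenberg functions of $f$.
Schoenberg's theorem is the case $G=\{e\}$, so it is proved along with the rest.

The second theorem is Theorem 3.10 of \cite{B:P}, with uniform instead of
pointwise convergence in its last assertion.

\begin{thm}\label{thm:main2}
A continuous function $f:[-1,1]\times G\to\C$ is in $\P(\S^\infty,G)$ precisely
when there are functions $\varphi_n\in\P(G)$, $n\ge0$, with
$\sum_n\varphi_n(e)<\infty$ and
\begin{equation}\label{eq:power}
f(x,u)=\sum_{n=0}^\infty\varphi_n(u)\,x^n,\qquad (x,u)\in[-1,1]\times G.
\end{equation}
The series then converges uniformly on $[-1,1]\times G$, and for each $n$ we have
$\varphi_{n,d}\to\varphi_n$ uniformly on $G$ as $d\to\infty$.
\end{thm}

\section{Proofs}

Until Theorem~\ref{thm:main} has been proved, $d\in\N$ is fixed and we write
$c_n(x)$ for $c_n(d,x)$. The first lemma contains all the geometry that is
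needed.

\begin{lemma}\label{thm:proj}
Let $g:[-1,1]\to\C$ be continuous and let $\xi\in\S^d$. Then $D_n$ maps the
function $\eta\mapsto g(\xi\cdot\eta)$ to $\eta\mapsto b_n(g)\,c_n(\xi\cdot\eta)$.
\end{lemma}

\begin{proof}
Put $s=\sum_{k\le n}b_k(g)c_k$ and $h=g-s$, so that $h$ is orthogonal in
$L^2(\nu_d)$ to the polynomials of degree at most $n$. We claim that
$\eta\mapsto h(\xi\cdot\eta)$ is orthogonal to $V_n$. As $V_n$ and $\mu_d$ are
rotation invariant, we may take $\xi=(1,0,\ldots,0)$. If $q$ is a monomial of
degree $m$ in $\eta_2,\ldots,\eta_{d+1}$ and $k+m\le n$, then \eqref{eq:polar}
gives
$$
\int_{\S^d}h(\eta_1)\,\eta_1^k\,q\dd\mu_d
=\int_{-1}^1h(x)\,x^k(1-x^2)^{m/2}\dd\nu_d(x)\cdot\int_{\S^{d-1}}q\dd\mu_{d-1}.
$$
The first factor vanishes if $m$ is even, and the second if $m$ is odd. This
proves the claim.

Since $\eta\mapsto s(\xi\cdot\eta)$ lies in $V_n$, it is the image of
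$\eta\mapsto g(\xi\cdot\eta)$ under $D_0+\cdots+D_n$. If $n\ge1$, subtract the
same statement for $n-1$.
\end{proof}

\begin{lemma}\label{thm:key}
Let $f\in\P(\S^d,G)$ and define $\varphi_{n,d}(u)=b_n(f(\cdot,u))$. Then
\begin{enumerate}
\item[{\rm(i)}] $\varphi_{n,d}(u)c_n(x)$ is in $\P(\S^d,G)$;
\item[{\rm(ii)}] $|\varphi_{n,d}(u)c_n(x)|\le\varphi_{n,d}(e)$ on
$[-1,1]\times G$;
\item[{\rm(iii)}] $\sum_n\varphi_{n,d}(e)\le f(1,e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\varphi_{n,d}$ is continuous, because $f$ is continuous and $[-1,1]$ is
compact. By \eqref{eq:gram} we can write
$$
\langle\Phi(\xi,u),\Phi(\eta,v)\rangle=f(\xi\cdot\eta,u^{-1}v).
$$
The map $\Phi(\cdot,u)$ is continuous, since
$\|\Phi(\xi,u)-\Phi(\eta,u)\|^2=2f(1,e)-2\,{\rm Re}\,f(\xi\cdot\eta,e)$. So we may
define $\Phi_n(\cdot,u)=D_n\Phi(\cdot,u)$.

Apply to the displayed equation first $D_m$ in the variable $\xi$, and then $D_n$
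in the variable $\eta$. By \eqref{eq:pass} and Lemma~\ref{thm:proj}, the two
steps give
\begin{align}
\langle\Phi_m(\xi,u),\Phi(\eta,v)\rangle
&=\varphi_{m,d}(u^{-1}v)\,c_m(\xi\cdot\eta),\label{eq:one}\\
\langle\Phi_m(\xi,u),\Phi_n(\eta,v)\rangle
&=\delta_{m,n}\,\varphi_{n,d}(u^{-1}v)\,c_n(\xi\cdot\eta).\label{eq:two}
\end{align}
For $m=n$, Equation \eqref{eq:two} proves (i). It also shows that
$\|\Phi_n\|^2=\varphi_{n,d}(e)$ at every point, so (ii) is the Cauchy--Schwarz
inequality. Finally, at any point $p\in\S^d\times G$, Equations \eqref{eq:one}
and \eqref{eq:two} yield
$$
0\le\Bigl\|\Phi(p)-\sum_{n=0}^r\Phi_n(p)\Bigr\|^2
=f(1,e)-\sum_{n=0}^r\varphi_{n,d}(e)
$$
for every $r$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a)$\implies$(b). Take the functions $\varphi_{n,d}$ of Lemma~\ref{thm:key}. They
are in $\P(G)$ by part (i) and Proposition~\ref{thm:elem}(i). By parts (ii) and
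(iii), the series in \eqref{eq:expand} converges uniformly to a continuous
function $\tilde f$. For each $u$, termwise integration shows that
$f(\cdot,u)-\tilde f(\cdot,u)$ is orthogonal in $L^2(\nu_d)$ to every $c_n$,
hence to every polynomial. Being continuous, it vanishes by the Weierstrass
approximation theorem.

(b)$\implies$(a). Let $\varphi\in\P(G)$. By Proposition~\ref{thm:elem}(ii),
Lemma~\ref{thm:key} applies to $\varphi(u)x^n$. The $n$th coefficient of this
function is $\gamma\varphi$, where $\gamma\ne0$ is the reciprocal of the leading
coefficient of $c_n$. For $\varphi=1$, part (ii) reads
$|\gamma c_n(x)|\le\gamma$, so $\gamma>0$ and $|c_n|\le1$. For general $\varphi$,
part (i) now shows that $\varphi(u)c_n(x)$ is in $\P(\S^d,G)$. Thus the $n$th
term of a series as in (b) is in $\P(\S^d,G)$ and is bounded by
$\varphi_{n,d}(e)$. The series therefore converges uniformly, its sum is in
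$\P(\S^d,G)$, and termwise integration gives \eqref{eq:coef}.
\end{proof}

For the Hilbert sphere we use a quantitative form of Lemma 1 in \cite{S}.

\begin{lemma}\label{thm:laplace}
For $d\in\N$, $n\ge0$ and $-1<x<1$,
$$
|c_n(d,x)-x^n|\le\frac1{(1-|x|)\sqrt d}\,.
$$
\end{lemma}

\begin{proof}
We first verify Laplace's formula
\begin{equation}\label{eq:laplace}
c_n(d,x)=\int_{\S^{d-1}}z^n\dd\mu_{d-1}(\zeta),\qquad
z=x+i\sqrt{1-x^2}\,\zeta_1 .
\end{equation}
Odd powers of $\zeta_1$ have integral zero, so the right-hand side is a
polynomial $L(x)$ of degree at most $n$, and $L(1)=1$. Put $w=\eta_1+i\eta_2$.
For $k<n$, Equation \eqref{eq:polar} gives
$$
\int_{-1}^1x^kL(x)\dd\nu_d(x)
=2^{-k}\int_{\S^d}(w+\overline w)^kw^n\dd\mu_d(\eta)=0,
$$
because the integrand is a combination of terms $w^a\overline w^{\,b}$ with
$a>b$, and $\mu_d$ is invariant under the rotations $w\mapsto e^{it}w$. Hence
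$L=c_n(d,\cdot)$.

Since $|z|\le1$, we have
$$
|z^n-x^n|\le|z-x|\sum_{k<n}|x|^k\le\frac{|\zeta_1|}{1-|x|}.
$$
Insert this in \eqref{eq:laplace} and use
$\bigl(\int|\zeta_1|\dd\mu_{d-1}\bigr)^2\le\int\zeta_1^2\dd\mu_{d-1}=1/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
A series \eqref{eq:power} with the stated properties converges uniformly, and its
sum is in $\P(\S^\infty,G)$ by Proposition~\ref{thm:elem}(ii).

Conversely, let $f\in\P(\S^\infty,G)$, put $M=f(1,e)$, and let $\|\cdot\|_\infty$
be the supremum norm on $G$. By Theorem~\ref{thm:main} we have
$\sum_n\|\varphi_{n,d}\|_\infty=M$ for each $d$, so Lemma~\ref{thm:laplace} gives
\begin{equation}\label{eq:approx}
\Bigl|f(x,u)-\sum_{n=0}^\infty\varphi_{n,d}(u)x^n\Bigr|
\le\frac M{(1-|x|)\sqrt d},\qquad -1<x<1,\ u\in G.
\end{equation}
We show by induction on $n$ that $(\varphi_{n,d})_{d\ge1}$ is a Cauchy sequence
in this norm. Suppose that this holds for all indices $k<n$, which is no
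assumption if $n=0$, and write $\Delta_k=\varphi_{k,d}-\varphi_{k,d'}$. Comparing
\eqref{eq:approx} for $d$ and $d'$, we get for $0<x<1$
$$
x^n\|\Delta_n\|_\infty\le\frac M{1-x}\Bigl(\frac1{\sqrt d}+\frac1{\sqrt{d'}}\Bigr)
+\sum_{k<n}\|\Delta_k\|_\infty+2Mx^{n+1}.
$$
Hence $\limsup_{d,d'\to\infty}\|\Delta_n\|_\infty\le2Mx$, and letting $x\to0$
completes the induction.

The uniform limits $\varphi_n=\lim_d\varphi_{n,d}$ are in $\P(G)$, and
$\sum_n\varphi_n(e)\le M$ by Fatou's lemma. The terms of the series in
\eqref{eq:approx} are dominated by $M|x|^n$, so letting $d\to\infty$ gives
\eqref{eq:power} for $|x|<1$. Both sides are continuous in $x\in[-1,1]$, so they
also agree at $x=\pm1$. As the coefficients of a power series are unique, the
assertion $\varphi_{n,d}\to\varphi_n$ holds for any representation
\eqref{eq:power}.
\end{proof}

\end{document}
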